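\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Correlation length and ordering in a dense quasi-one dimensional
system of hard disks for all single-file pore widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation length $\xi$ of hard disks in a single-file pore has been
reported to peak, as a function of the pore width $\Delta$ at fixed
$\eta=1-\rho/\rho_{\max}$, exactly at the linear density $\rho=1$. Starting
from the exact partition function, we determine $\xi$ in the limit
$\eta\to0$ for all single-file widths at once. We prove that
$\xi=1/[2\pi^2\rho S(0)]+O(1)$, where $S(0)$ is the reduced compressibility
and the error is bounded uniformly in $\Delta$. The same holds for hard
spheres in a cylindrical pore. For disks, the width dependence reduces to one
universal function of $(\rho-1)/\eta$. The reported maximum is real, but it
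is not at $\rho=1$, where $\xi$ strictly decreases with the width. There is a
maximum at $0.14\eta<1-\rho<0.29\eta$, more than $3.6$ times higher than the
hard-rod value. It is followed by a minimum and by a second maximum at
$\Delta\simeq73^{1/6}\eta^{1/3}/2$. We also find the decay length of the
transverse correlations as a function of the actual distance. It overtakes
$\xi$ at a reduced longitudinal force that grows in narrow pores as
$8\Delta^{-2}\ln(1/\Delta)$.
\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional (1D) fluid with short-range forces cannot freeze, and yet
near close packing it may look like a crystal over thousands of molecular
diameters. The extent of this apparent order is the correlation length $\xi$
of the pair distribution function (PDF) $g(R)$. There are few interacting
systems for which it can be found without approximations. The classic one is
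the Tonks gas of hard rods \cite{Tonks,ZP}. If $\eta=1-\rho/\rho_{\max}$ is
the relative distance of the linear density from close packing, then for unit
rods $\xi\simeq1/(2\pi^2\eta^2)$ \cite{BM}.

Next in complexity are hard disks (HDs) in a quasi-one dimensional (q1D) pore
so narrow that only nearest neighbors can touch. Under compression they pass
from a row of rods to a zigzag. Kofke and Post \cite{KP} reduced their
thermodynamics to the eigenvalue problem of a transfer operator. This operator
also gives the correlations as functions of the difference of the disk
numbers \cite{Varga,GM}, and it can be used to generate equilibrium
configurations, from which $g(R)$ was sampled in Ref.~\cite{HC}.

Pergamenshchik, Bryk and Trokhymchuk \cite{PBT} obtained an analytical $g(R)$
from the canonical partition function (PF) of Ref.~\cite{P}. Evaluating it
numerically at fixed $\eta$, they found that $\xi$ is not monotonic in the
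pore width $\Delta$ and that its maximum falls exactly at $\rho=1$. They
suggested that this density has a special role in the ordering. Their PF
treats successive transverse displacements as independent. The later version
\cite{PBT2} acknowledges this approximation and retains the conclusion.

The exact Laplace transform of $g(R)$ was derived by Montero and Santos
\cite{MS1}. By computing its poles they found a structural crossover, at which
the wavelength of the slowest correlations jumps. More recently \cite{MS2},
from a numerical analysis of the poles at a fixed width, they arrived at a
theta-function form of the dense PDF with $\xi\simeq\sigma_m/(\pi^2\eta^2)$,
where $\sigma_m=1/\rho_{\max}$. A numerical study of the poles for spheres in
a cylinder is given in Ref.~\cite{M}. The fixed-width law does not go over
into the Tonks one as $\Delta\to0$, so the dense and narrow limits do not
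commute. The density $\rho=1$ corresponds to $\Delta^2\simeq2\eta$ and lies in
the region where neither law applies. The aim of this paper is to derive a law
that holds for all single-file widths, and to decide with it the question of
the maximum.

We first prove that $\xi$ is fixed by the compressibility, up to an additive
error that is bounded uniformly in $\Delta$, Eq.~(\ref{main}). This relation
is familiar for a harmonic chain \cite{EA}. Here it is established for a
hard-core system, throughout the formation of the zigzag. It leads to the
uniform scaling law
\begin{equation}
2\pi^2\eta^2\xi=\sigma_m H_0(w)+o(1),\qquad w=1+\frac{\rho-1}{\eta},
\qquad \eta\to0, \label{law}
\end{equation}
where the function $H_0$ is given by Eq.~(\ref{H0}). Its end values
$H_0(0)=1$ and $H_0(\infty)=2$ are the two laws quoted above, of which the
second is thereby proved. In between, $H_0$ has a maximum at $0.71<w<0.86$
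that exceeds $3.6$, whereas $H_0(1)<3.3$ and $H_0'(1)<0$. Hence the
non-monotonic behavior seen in Ref.~\cite{PBT} exists in the exact theory, but
$\rho=1$ is not even a local maximum. We also show that $\xi$ has two more
extrema.

Turning to the orientational order, we obtain the decay length of the
transverse correlations at a given distance, Eq.~(\ref{xiperp}), and from it
the position of the structural crossover, Eq.~(\ref{cross}). The crossover
force carries a logarithmic factor that is absent from the estimate of
Ref.~\cite{MS1}.

Section II recalls the exact PF and takes the thermodynamic limit. The PDF and
its correlation length are derived in Sec.~III, and their width dependence is
studied in Sec.~IV. Section V deals with the orientational order. In Sec.~VI
we discuss the density $\rho=1$ and the limitations of the results.

\section{Exact partition function and the thermodynamic limit}

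We use the disk diameter as the unit of length. The disk centers have
transverse coordinates $|y|\le\Delta/2$, with $0<\Delta\le\sqrt3/2$. The
longitudinal distance between two neighbors is at least $\sigma(y-y')$, where
\begin{equation}
\sigma(y)=\sqrt{1-y^2},\qquad \sigma_m=\sigma(\Delta)\ge\tfrac12 .
\end{equation}
Since $2\sigma_m\ge1$, there are no other constraints. We write
\begin{equation}
l=\frac1\rho,\qquad \epsilon=1-\sigma_m,\qquad \eta=1-\frac{\sigma_m}{l},
\qquad w=\frac{\epsilon}{l-\sigma_m}=1+\frac{\rho-1}{\eta}.
\end{equation}
At fixed $\eta$, the variable $w$ increases with $\Delta$, and $w=1$ means
$\rho=1$.

Let $K_a$ be the operator with the kernel $e^{-a\sigma(y-y')}$ \cite{KP}. For
$a>0$ this kernel is positive and symmetric. By the Perron--Jentzsch theorem,
its top eigenvalue $\lambda(a)$ is simple, exceeds the moduli of all the
others, and has a positive normalized eigenfunction $\psi$. Define
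\begin{equation}
W_1(y,y';r)=\frac{a}{\lambda(a)}\,e^{-ar}\,\theta[r-\sigma(y-y')],\qquad
T(s)=\int_0^\infty dr\,e^{-sr}W_1=\frac{a}{a+s}\,\frac{K_{a+s}}{\lambda(a)},
\end{equation}
and let $W_n$ be the inverse Laplace transform of $T^n$. For any $a>0$, the
canonical PF of $N$ disks in a pore of length $L=Nl$ with periodic ends is
proportional to $e^{aL}(\lambda/a)^N\int dy\,W_N(y,y;L)$.

We choose $a$, the longitudinal force divided by the temperature, from the
first of the relations
\begin{equation}
l=-\frac{d}{da}\ln\frac{\lambda}{a},\qquad
v=\frac{d^2}{da^2}\ln\frac{\lambda}{a}=-\frac{dl}{da}. \label{eos}
\end{equation}
The reduced compressibility is $S(0)=d\rho/da=v/l^2$. The eigenvalue $\lambda$
is the supremum of the decreasing log-convex functions
$\langle\phi,K_a\phi\rangle$ over normalized $\phi\ge0$. Therefore
\begin{equation}
m\equiv a(l-\sigma_m)\ge1,\qquad V\equiv a^2v\ge1, \label{mV}
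\end{equation}
where for the first inequality we apply the same observation to
$e^{a\sigma_m}K_a$. It is shown below that $m$ is bounded, so every
$l>\sigma_m$ corresponds to exactly one $a$.

The thermodynamic limit follows from the usual spectral proof of the local
limit theorem \cite{Nagaev}. For real $k$ one has
$\|T(ik)\|\le(1+k^2/a^2)^{-1/2}$, and for small $k$ the leading eigenvalue of
$T(ik)$ is $\exp[-ikl-vk^2/2+O(k^3)]$. Only $k=O(N^{-1/2})$ contributes to the
Fourier inversion. For fixed $n$ and $R$ this gives
\[
\sqrt{2\pi Nv}\;W_{N-n}(y',y;L-R)\to\psi(y)\psi(y').
\]
The canonical probability density for a disk at $y$ to have its $n$th neighbor
at $y'$ and at the distance $R$ is
$W_n(y,y';R)W_{N-n}(y',y;L-R)/\int dy\,W_N(y,y;L)$. It thus tends to
$\psi(y)W_n(y,y';R)\psi(y')$. The PDF and its counterpart weighted with $yy'$
are
\begin{equation}
g(R)=l\sum_{n\ge1}\langle\psi,W_n(R)\psi\rangle,\qquad
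g_y(R)=l\sum_{n\ge1}\langle y\psi,W_n(R)\,y\psi\rangle . \label{g}
\end{equation}
This is the representation obtained in Ref.~\cite{MS1} in the isobaric
ensemble, and it is our starting point.

\section{Derivation of the translational PDF near close packing}

From now on, the positive constants $c$ and $C$ and the constants in
$O(\cdot)$ do not depend on $\Delta$ or $\eta$ unless stated otherwise.

\subsection{The rescaled transfer operator}

Put $t=2|y|/\Delta$ and $q=a\epsilon$, and define for $|u|\le2$
\begin{equation}
h(u)=\frac{\sigma(\Delta u/2)-\sigma_m}{\epsilon}
=\Big(1-\frac{u^2}{4}\Big)\frac{1+\sigma_m}{\sigma(\Delta u/2)+\sigma_m}.
\end{equation}
This function is smooth in $u$ and $\epsilon$, including $\epsilon=0$. It
decreases with $|u|$ and satisfies
\begin{equation}
h(u)\ge1-\frac{u^2}{4}\ge1-\frac{|u|}{2},\qquad h(0)=1,\qquad h(2)=0,\qquad
-h'(2)=\gamma\equiv\frac{1+\sigma_m}{2\sigma_m}. \label{h}
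\end{equation}
On even and odd functions of $y$, the operator $K_a$ acts as
$\pm(\Delta/2)e^{-a\sigma_m}k_\pm$, where
\begin{equation}
k_\pm(t,t';q)=e^{-qh(t+t')}\pm e^{-qh(t-t')},\qquad 0\le t,t'\le1 .
\end{equation}
We denote the top eigenvalues of $k_\pm$ by $\Lambda_\pm(q)$. The function $g$
involves only $k_+$, and $g_y$ only $k_-$.

The main difficulty is that $q$ ranges from $0$ to $\infty$ as the width
varies. To handle this, we measure the distance from the wall by
$x=(1+q)(1-t)$ and put $z=s/a$. Let $A_\pm(z)$ be the operator on
$L^2(0,\infty)$ whose kernel equals $k_\pm(t,t';q(1+z))$ for $x,x'\le1+q$ and
vanishes elsewhere. Since $h(t-t')\ge h(t+t')$, Eq.~(\ref{h}) gives
\begin{equation}
|A_\pm(x,x';z)|\le2\exp\Big[-\tfrac12(1+\mathrm{Re}\,z)(x+x'-2)\Big],
\qquad \mathrm{Re}\,z>-1. \label{dom}
\end{equation}
Moreover $h(t-t')\ge3/4$, so that for $q\to\infty$ both kernels converge to
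the rank-one kernel
\begin{equation}
A_\infty(x,x';z)=e^{-\gamma(1+z)(x+x')}. \label{Ainf}
\end{equation}
By dominated convergence, $A_\pm(z)$ is analytic in $z$ and is continuous in
the Hilbert--Schmidt norm on the \emph{compact} set
\[
|z|\le\tfrac12,\qquad 0\le q\le\infty,\qquad 0\le\Delta\le\sqrt3/2 .
\]

For every $(q,\Delta)$ in this set, $A_+(0)$ has a simple top eigenvalue
$\tilde\Lambda_+$, which exceeds the moduli of all the others. For finite $q$
it equals $(1+q)\Lambda_+(q)$, and for $q=\infty$ it equals $1/2\gamma$. By
compactness, both $\tilde\Lambda_+$ and the gap below it are bounded away from
zero. Analytic perturbation theory \cite{Kato} then provides constants $z_0>0$
and $\theta_0<1$ such that, for $|z|\le2z_0$,
\begin{equation}
\frac{A_+(z)}{(1+z)\tilde\Lambda_+}=e^{-f(z)}\Pi(z)+Q(z),\qquad
\|Q(z)\|\le\theta_0,\qquad \Pi Q=Q\Pi=0. \label{split}
\end{equation}
Here $\Pi(z)$ is a rank-one projector and $\Pi(0)$ projects onto $\psi$. Both
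$\Pi$ and
\begin{equation}
f(z)=\ln(1+z)-\ln\frac{\Lambda_+(q(1+z))}{\Lambda_+(q)}
=mz-\frac V2z^2+O(z^3) \label{f}
\end{equation}
are analytic and uniformly bounded, and $f$ is real for real $z$. The
coefficients in Eq.~(\ref{f}) are those of Eq.~(\ref{mV}). They are therefore
bounded continuous functions of $(q,\Delta)$, with $m=V=1$ at $q=0$. At
$q=\infty$ we have $f=2\ln(1+z)$ and $m=V=2$, which reproduces the
high-pressure equation of state of Ref.~\cite{MS0}. Because $a=m/(\eta l)$,
the force is of the order of $1/\eta$ for all widths.

\subsection{Poles of the Laplace transform}

On even functions, $T(s)$ is $e^{-s\sigma_m}$ times the left-hand side of
Eq.~(\ref{split}). We look for the points at which $1-T(s)$ is not invertible.
There are none for $\mathrm{Re}\,s>0$, where $\|T\|<1$. Consider the strip
$-\kappa_0\le\mathrm{Re}\,s\le0$, with a small constant $\kappa_0$ and large
$a$.

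The moduli of the kernels $A_\pm(z)$ do not exceed $A_+(\mathrm{Re}\,z)$.
Hence, for both parities,
\begin{equation}
\|T(s)\|\le\frac{e^{\kappa_0}(1+C\kappa_0/a)}{|1+z|},\qquad
|1+z|^2\ge1+|z|^2-\frac{2\kappa_0}{a}. \label{high}
\end{equation}
We fix $\kappa_0$ so small that $e^{\kappa_0}\theta_0<1$ and that the bound
(\ref{high}) is below $1-c$ for $|z|\ge z_0$. All the even-sector poles in the
strip then have $|z|<z_0$ and come from the first term of Eq.~(\ref{split}).
They are the roots $s_n$ of
\begin{equation}
F(s)\equiv s\sigma_m+f(s/a)
=ls-\frac v2s^2+bs^3+O\Big(\frac{s^4}{a^4}\Big)=2\pi in, \label{F}
\end{equation}
where $n$ is an integer and $b=O(a^{-3})$ is real.

In the disk $|z|\le2z_0$ we have $F'(s)=l+O(|z|/a)$. Thus $\mathrm{Re}\,F'>0$
and $F$ is univalent, so that each $n$ has at most one root, and this root is
simple. For $|n|\le ca$ the root exists, by Rouch\'e's theorem applied to $F$
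and $ls$. Put $k_n=2\pi n/l$. Equation (\ref{F}) first gives
$s_n=ik_n+O(n^2/a^2)$. We substitute this back and note that the cubic term is
imaginary at leading order. The result is
\begin{equation}
\mathrm{Re}\,s_n=-\frac{vk_n^2}{2l}+O\Big(\frac{n^4}{a^4}\Big),\qquad
\mathrm{Im}\,s_n=k_n+O\Big(\frac{|n|^3}{a^3}\Big). \label{sn}
\end{equation}
Since $v\ge a^{-2}$, the relative error in $\mathrm{Re}\,s_n$ is
$O(n^2/a^2)=O(z_0^2)$. We take $z_0$ small enough for it to be less than
$1/4$. Then $s_0=0$, the poles $s_{\pm1}$ are the next closest to the
imaginary axis, and all the others are more than twice as far from it.

\subsection{PDF and the correlation length}

The term $n=1$ in Eq.~(\ref{g}) is at most $la\,e^{-a(R-1)}$ for $R\ge1$. The
other terms have the Laplace transform
$l\langle\psi,T^2(1-T)^{-1}\psi\rangle$, which decreases as $a^2/|s|^2$ along
vertical lines. Its residues are
\begin{equation}
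B_n=\frac{l\langle\psi,\Pi(s_n/a)\psi\rangle}{F'(s_n)}=1+O(|n|/a),
\qquad B_0=1 .
\end{equation}
There are $O(a)$ poles, so some line $\mathrm{Re}\,s=-\kappa$ with
$\kappa_0/2\le\kappa\le\kappa_0$ stays at a distance of at least $c/a$ from
all of them. On this line the transform is $O(a)$ for $|z|\le z_0$, and
Eq.~(\ref{high}) bounds it elsewhere. Moving the inversion contour there, we
get
\begin{equation}
g(R)=\sum_{\mathrm{Re}\,s_n>-\kappa}B_ne^{s_nR}+O(a^2e^{-\kappa_0R/2}),
\qquad R\ge2. \label{res}
\end{equation}

We have arrived at the first main result. \emph{There is $\eta_0>0$ such that,
for all $\eta<\eta_0$ and all $0<\Delta\le\sqrt3/2$, the function $g(R)-1$ is
at large $R$ a damped oscillation of nonzero amplitude, with the decay length}
\begin{equation}
\xi=-\frac1{\mathrm{Re}\,s_1}=\frac{l^3}{2\pi^2v}+O(1)
=\frac{1}{2\pi^2\rho S(0)}+O(1). \label{main}
\end{equation}
The leading term is of the order of $\eta^{-2}$, so the relative error is
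$O(\eta^2)$.

The whole PDF follows as well. By Eq.~(\ref{sn}), replacing $B_ne^{s_nR}$ with
$\exp[(ik_n-n^2/\xi)R]$ changes this term by at most
$C(|n|/a+|n|^3R/a^3)e^{-n^2R/2\xi}$. For any fixed $c>0$ and all $R\ge c\xi$,
these errors sum to $O(1/a)$, and therefore
\begin{equation}
g(R)=1+2\sum_{n\ge1}e^{-n^2R/\xi}\cos(2\pi\rho nR)+O(\eta). \label{theta}
\end{equation}
This is the theta-function form of Ref.~\cite{MS2}. With $\xi$ taken from
Eq.~(\ref{main}), it holds uniformly in the width.

\subsection{Hard spheres in a cylindrical pore}

For spheres, $y$ is a vector with $|y|\le\Delta/2$, and $g(R)$ involves only
rotation-invariant functions of $y$. Up to a constant factor, $k_+$ is
replaced by
\[
\sqrt{(1+q)tt'}\int_{-\pi}^{\pi}d\vartheta\,e^{-q(1+z)h(u)},\qquad
u^2=t^2+t'^2+2tt'\cos\vartheta .
\]
Equation (\ref{h}) gives $h(u)\ge(2-t-t')/2+tt'\vartheta^2/\pi^2$. The
$\vartheta$ integral compensates the prefactor, and for $|z|\le1/2$ the bound
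(\ref{dom}) holds with another constant. The limit at $q=\infty$ is the kernel
(\ref{Ainf}) multiplied by $2[\pi/\gamma(1+z)]^{1/2}$, again of rank one.
Together with the positivity of the kernel, this is all that was used above.
Equations (\ref{main}) and (\ref{theta}) therefore hold for spheres too, with
$m=V=5/2$ at $q=\infty$. In the rest of the paper we consider disks.

\section{Translational order}

\subsection{The scaling function}

Equation (\ref{main}) can be rewritten as
\begin{equation}
2\pi^2\eta^2\xi=lH+O(\eta^2),\qquad H=\frac{m^2}{V}. \label{xiH}
\end{equation}
We have $w=q/m$, and Eq.~(\ref{f}) gives $V=m-q\,\partial_qm$. Hence
$\partial w/\partial q=1/H>0$, and $H$ may be regarded as a continuous function
$H(w,\Delta)$ on the compact set $0\le w\le\infty$, $0\le\Delta\le\sqrt3/2$.
It equals $1$ at $w=0$ and $2$ at $w=\infty$.

Let $H_0(w)=H(w,0)$ and recall that $\epsilon=\eta lw$. If $w\le\eta^{-1/2}$,
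then $\Delta\to0$ as $\eta\to0$, and $H-H_0\to0$ by uniform continuity. If
$w>\eta^{-1/2}$, then both $H$ and $H_0$ tend to $2$. Since
$l=\sigma_m/(1-\eta)$, this proves the law (\ref{law}), uniformly in $\Delta$.

At $\Delta=0$ we have $h=1-u^2/4$ and $k_+=2e^{-q}\mathcal K$, where
\begin{equation}
\mathcal K(t,t')=e^{q(t^2+t'^2)/4}\cosh(qtt'/2),\qquad 0\le t,t'\le1 .
\end{equation}
Let $q\mu(q)$ be the top eigenvalue of $\mathcal K$, and let primes on $\mu$
denote derivatives with respect to $q$. Then $m=q(1-\mu'/\mu)$ and
$V=q^2(\ln\mu)''$, so the scaling function is given parametrically by
\begin{equation}
w=\frac{\mu}{\mu-\mu'},\qquad
H_0=\frac{(\mu-\mu')^2}{\mu\mu''-\mu'^2}. \label{H0}
\end{equation}
The density $\rho=1$ corresponds to the unique point $q_1$ with $\mu'=0$,
which is the minimum of $\mu$.

\subsection{The maximum and the density $\rho=1$}

To compare $q_1$ with the maximum of $H_0$, we need $\mu$ and its derivatives
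with controlled errors. They can be obtained from the Fredholm determinant.
Expanding the hyperbolic cosine, we have
\[
\mathcal K=\sum_{n\ge0}c_n\phi_n(t)\phi_n(t'),\qquad
c_n=\frac{(q/2)^{2n}}{(2n)!},\qquad \phi_n=t^{2n}e^{qt^2/4},
\]
so that $\mathcal K$ is a nonnegative trace-class operator. Let $e_k$ be the
elementary symmetric functions of its eigenvalues, and put $E_k=e_k/q^k$. The
vanishing of $\det[1-\mathcal K/(q\mu)]=\sum_k(-1)^kE_k\mu^{-k}$ \cite{Simon}
means that
\begin{equation}
\mu=\Phi(\mu,q)\equiv E_1-\frac{E_2}{\mu}+\mathcal R,\qquad
\mathcal R=\sum_{k\ge3}(-1)^{k-1}E_k\mu^{1-k}. \label{Phi}
\end{equation}

The first two coefficients are explicit. Let
$I(q)=\int_0^1e^{qt^2}dt=\sum_nq^n/[n!(2n+1)]$. Direct integration gives
\begin{equation}
\mathrm{Tr}\,\mathcal K=\frac{1+I(q)}2,\qquad
\mathrm{Tr}\,\mathcal K^2=\frac{I(q/2)^2}{2}
+\frac12\sum_{n\ge0}\frac{(2q)^n}{n!\,(n+1)(2n+1)},
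\end{equation}
and therefore
\begin{eqnarray}
E_1&=&\frac{\mathrm{Tr}\,\mathcal K}{q}
=\frac1q+\frac16+\frac q{20}+\frac{q^2}{84}+\dots,\nonumber\\
E_2&=&\frac{(\mathrm{Tr}\,\mathcal K)^2-\mathrm{Tr}\,\mathcal K^2}{2q^2}
=\frac1{90}+\frac q{210}+\frac{7q^2}{5400}+\dots. \label{E12}
\end{eqnarray}
The sums of these rapidly convergent series are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{The series (\ref{E12}) and their derivatives, to five decimals. In
addition, $E_1'''(2.4)=-0.10781$, $E_1'''(2.5)=-0.07506$,
$E_2'''(2.5)=0.01286$, and $E_2(3)<0.053$.}
\label{tab}
\begin{tabular}{|c|ccc|ccc|}
\hline\hline
$q$ & $E_1$ & $E_1'$ & $E_1''$ & $E_2$ & $E_2'$ & $E_2''$\\ \hline
1.5 & 0.94534 & $-0.33627$ & 0.65236 & 0.02244 & 0.01148 & 0.00725\\
1.8 & 0.86956 & $-0.18068$ & 0.41554 & 0.02623 & 0.01392 & 0.00908\\
2.0 & 0.84111 & $-0.10652$ & 0.33281 & 0.02921 & 0.01588 & 0.01058\\
2.4 & 0.82243 & $0.00782$ & 0.25285 & 0.03650 & 0.02085 & 0.01452\\
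2.5 & 0.82446 & $0.03263$ & 0.24375 & 0.03866 & 0.02236 & 0.01575\\
\hline\hline
\end{tabular}
\end{table}

\subsubsection{Bounds on the remainder}

By the Cauchy--Binet formula,
\[
e_k=\frac1{k!}\sum_{n_1<\dots<n_k}c_{n_1}\cdots c_{n_k}
\int_{[0,1]^k}d^kt\,\big[\det(t_i^{2n_j})\big]^2e^{q\sum_it_i^2/2}.
\]
Thus every $E_k$ with $k\ge2$ is a power series with nonnegative coefficients,
and for $k\ge3$ it contains no powers below $q^3$. For $k\ge3$ and $q<3$ it
follows that
\begin{equation}
0\le\frac{d^jE_k}{dq^j}\le\frac{E_k(3)}{q^j}\,
\max_{n\ge3}\frac{n!}{(n-j)!}\Big(\frac q3\Big)^n . \label{der}
\end{equation}

Let $\tau$ be the sum of all the eigenvalues of $\mathcal K$ except the two
largest. Then $e_k\le e_2\tau^{k-2}$. By the variational principle,
$\tau\le\sum_{n\ge2}c_n\|P\phi_n\|^2$, where $P$ projects onto the orthogonal
complement of $\phi_0$ and $\phi_1$. In $L^2(0,1)$, the squared distance of
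$t^{2n}$ from the span of $1$ and $t^2$ is $64/11025$ for $n=2$ and is at most
$1/13$ for $n\ge3$. At $q=3$ this gives
\[
\tau\le e^{3/2}\Big[\frac{64}{11025}\,c_2+\frac1{13}\sum_{n\ge3}c_n\Big]
<0.0112,\qquad E_k(3)<2\times10^{-4}\,(0.004)^{k-3}.
\]
Inserting this and Eq.~(\ref{der}) into Eq.~(\ref{Phi}), we find the following
bounds on the moduli of $\mathcal R$ and its partial derivatives, in units of
$10^{-4}$:
\begin{equation}
\begin{array}{l|ccccccc}
 &\mathcal R&\mathcal R_q&\mathcal R_\mu&\mathcal R_{qq}&\mathcal R_{q\mu}
 &\mathcal R_{\mu\mu}&\mathcal R_{qqq}\\ \hline
q\le2,\ \mu\ge0.8&1&1.5&2.4&2.1&3.6&9&\\
q\le2.5,\ \mu\ge0.77&2&3&6&9&8&&40
\end{array} \label{Rb}
\end{equation}

The conditions on $\mu$ can be checked in advance. The nonnegativity of the
eigenvalues implies $E_2\ge\mu(E_1-\mu)$ and $\mu\ge E_1-2E_2/E_1$. The last
expression exceeds $E_1/2$ at all the points used below. Consequently $\mu$ is
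at least the larger root $\mu_*$ of $\mu^2-E_1\mu+E_2=0$. Equation (\ref{Phi})
then gives $0\le\mu-\mu_*\le|\mathcal R|/0.93$ at these points.

\subsubsection{Location of a maximum}

Differentiation of Eq.~(\ref{Phi}) gives
\begin{equation}
\mu'=\frac{\Phi_q}{1-\Phi_\mu},\qquad
\mu''=\frac{\Phi_{qq}+2\Phi_{q\mu}\mu'+\Phi_{\mu\mu}\mu'^2}{1-\Phi_\mu}.
\label{mud}
\end{equation}
With Table~\ref{tab} and Eq.~(\ref{H0}) we obtain
\begin{equation}
\begin{array}{c|ccc|cc}
q&\mu&\mu'&\mu''&w&H_0\\ \hline
1.5&0.9210&-0.3582&0.6445&0.720&3.517\\
1.8&0.8383&-0.2049&0.4081&0.804&3.626\\
2.0&0.8048&-0.1322&0.3259&0.859&3.586
\end{array} \label{vals}
\end{equation}
By the first row of Eq.~(\ref{Rb}), the errors in $\mu$, $\mu'$ and $\mu''$
are below $2\times10^{-4}$, $3\times10^{-4}$ and $9\times10^{-4}$,
respectively. The errors in $w$ are then below $10^{-3}$, and those in $H_0$
are below $0.018$. The middle value of $H_0$ therefore exceeds $3.6$ and both
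of the other two values. So $H_0$ has a maximum higher than $3.6$ in the
interval $0.71<w<0.86$.

\subsubsection{Value and slope at $\rho=1$}

Table~\ref{tab} and the second row of Eq.~(\ref{Rb}) give $\Phi_q<-0.018$ at
$q=2.4$ and $\Phi_q>0.003$ at $q=2.5$. Hence $2.4<q_1<2.5$.

On this interval $E_1$ and $E_1'''$ increase, $E_1''$ decreases, and $E_2$
increases together with all its derivatives. The end values thus bound each of
these functions. At $q_1$ we have $\mu\ge\mu_*>0.772$ and
$\mu\le\mu(2.5)<0.775$, and consequently
\[
0.060<\Phi_\mu<0.066,\qquad \Phi_{qq}>0.222,\qquad \Phi_{q\mu}>0.033,
\qquad \Phi_{qqq}>-0.129 .
\]
Because $\mu'(q_1)=0$, the derivatives of Eq.~(\ref{Phi}) reduce to
\begin{equation}
\mu''=\frac{\Phi_{qq}}{1-\Phi_\mu}>0.236,\qquad
\mu'''=\frac{\Phi_{qqq}+3\Phi_{q\mu}\mu''}{1-\Phi_\mu}>-0.114 .
\end{equation}
Equation (\ref{H0}) now yields
\begin{equation}
H_0(1)=\frac{\mu}{\mu''}<3.3,\qquad
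\frac{d\ln H_0}{dq}\bigg|_{q_1}=-\frac{2\mu''}{\mu}-\frac{\mu'''}{\mu''}
<-0.609+0.484<0 .
\end{equation}

The sign of the slope carries over to small nonzero $\eta$. Indeed, since
$1/a=\epsilon/q$, the root $s_1$ of Eq.~(\ref{F}) is analytic in
$(q,\epsilon)$ near $(q_1,0)$. By Eq.~(\ref{sn}), its real part is
$\epsilon^2$ times a nonvanishing analytic function. The pair $(w,\eta)$ can
be used as local coordinates in place of $(q,\epsilon)$. Therefore $\eta^2\xi$
is analytic in $(w,\eta)$ up to $\eta=0$, and Eq.~(\ref{law}) may be
differentiated with respect to $w$ near $w=1$.

This gives the second main result. \emph{For every sufficiently small fixed
$\eta$, the correlation length as a function of the pore width has a local
maximum at}
\begin{equation}
0.14\,\eta<1-\rho<0.29\,\eta,\qquad\mbox{\emph{with}}\qquad
\xi>\frac{3.6}{2\pi^2\eta^2}. \label{max}
\end{equation}
\emph{At $\rho=1$ it is below $3.3/(2\pi^2\eta^2)$ and strictly decreases with
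the width.}

\subsection{The minimum and the second maximum}

For large $q$ it is convenient to use $x=q(1-t)$ and to expand $h$ about
$u=2$. By Eq.~(\ref{h}), the Taylor remainders of the kernel in powers of
$1/q$ are bounded by polynomials in $x+x'$ times $e^{-(x+x')/4}$. The second
term of $k_+$ and the cutoff at $x=q$ give exponentially small contributions.
The expansion therefore holds in the Hilbert--Schmidt norm, uniformly in
$\Delta$ and $|z|\le1/2$, and
\begin{equation}
\ln\Lambda_+=-\ln(2\gamma q)+\frac{\alpha_1}{q}+\frac{\alpha_2}{q^2}
+O(q^{-3}),
\end{equation}
with $\alpha_1$ and $\alpha_2$ continuous in $\Delta$. This formula also holds
at the complex points $q(1+z)$, $|z|\le z_0$, so it may be differentiated. We
get $m=2+\alpha_1/q+2\alpha_2/q^2$ and $V=2+2\alpha_1/q+6\alpha_2/q^2$ up to
$O(q^{-3})$, whence
\begin{equation}
H=2-\frac{2\alpha_2-\alpha_1^2/2}{q^2}+O(q^{-3}).
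\end{equation}

At $\Delta=0$ the kernel is $e^{-x-x'}e^{Y/4q}$ with $Y=(x+x')^2$. We apply
second-order perturbation theory about its rank-one limit, in which $x$ and
$x'$ are independent and have the density $2e^{-2x}$. Writing
$\langle Y\rangle_{x'}$ for the average over $x'$ alone, we find
\[
\alpha_1=\frac{\langle Y\rangle}{4}=\frac38,\qquad
\alpha_2=\frac{\mathrm{Var}\,Y+2\,\mathrm{Var}\,\langle Y\rangle_{x'}}{32}
=\frac{21/4+5}{32}=\frac{41}{128},
\]
so that
\begin{equation}
H_0=2-\frac{73}{128\,q^2}+O(q^{-3}).
\end{equation}
Thus $H_0$ approaches its limit from below. Together with $H_0'(1)<0$, this
shows that its infimum over $w\ge1$ is less than $2$ and is attained at an
interior point. By Eq.~(\ref{law}), for small $\eta$ the correlation length
has a local minimum at a density $\rho>1$ with $\rho-1=O(\eta)$.

Beyond the minimum, the slow growth of $H$ competes with the decrease of the
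factor $l$ in Eq.~(\ref{xiH}). Put $\epsilon=\beta\eta^{2/3}$. Then
$l=1-\beta\eta^{2/3}+O(\eta)$ and $q=2\beta\eta^{-1/3}[1+o(1)]$, and we obtain
\begin{equation}
2\pi^2\eta^2\xi=2-\eta^{2/3}\Big[2\beta+\frac{73}{512\,\beta^2}+o(1)\Big],
\end{equation}
locally uniformly in $\beta>0$. The bracket has a strict minimum at
$\beta^3=73/512$. Since $\Delta^2\simeq2\epsilon$, \emph{the correlation
length has a second local maximum at}
\begin{equation}
\Delta=\Big[\frac{73^{1/6}}{2}+o(1)\Big]\eta^{1/3},\qquad
\xi=\frac{1+o(1)}{\pi^2\eta^2}. \label{max2}
\end{equation}

\section{Orientational order}

\subsection{Transverse correlations at a given distance}

The need for a transverse correlation function that depends on the actual
distance was raised in Ref.~\cite{PBT}. Such a function is $g_y(R)$ of
Eq.~(\ref{g}). Its decay length $\xi_\perp$ is determined by the odd sector,
in which
\begin{equation}
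T(s)=-\frac{e^{-s\sigma_m}A_-(z)}{(1+z)\tilde\Lambda_+},\qquad
\frac{\|A_-(0)\|}{\tilde\Lambda_+}=\frac{\Lambda_-}{\Lambda_+}
\equiv e^{-\Gamma}.
\end{equation}
Here $1/\Gamma$ is the usual transverse correlation length measured in disk
numbers.

Suppose first that $q\le q_0$, with $q_0$ fixed. Since $0\le k_-<k_+$,
compactness gives $\Gamma\ge c$. Then $\|T(s)\|<1$ in a strip of fixed width to
the left of the imaginary axis: for small $|z|$ by continuity, and for other
$z$ by Eq.~(\ref{high}). Hence $\xi_\perp$ is bounded by a constant that
depends only on $q_0$.

Now let $q$ be large. We have $A_+(0)-A_-(0)=2D$, where $D$ has the kernel
$e^{-qh(t-t')}$. For the top eigenvalues $\tilde\Lambda_\pm$ and the normalized
eigenfunctions $\psi_\pm$ of $A_\pm(0)$, self-adjointness gives the identity
\begin{equation}
\tilde\Lambda_+-\tilde\Lambda_-
=\frac{2\langle\psi_+,D\psi_-\rangle}{\langle\psi_+,\psi_-\rangle}.
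\end{equation}
Both $\psi_\pm$ tend to $\sqrt{2\gamma}\,e^{-\gamma x}$, and by
Eq.~(\ref{dom}) both are bounded by $Ce^{-x/2}$. By Eq.~(\ref{h}), the kernel
$e^qD$ tends to $1$ and is bounded by $e^{(x+x')/4}$. Dominated convergence
gives $e^q\langle\psi_+,D\psi_-\rangle\to2/\gamma$. As
$\tilde\Lambda_+\to1/2\gamma$, we find, uniformly in $\Delta$,
\begin{equation}
\Gamma=8e^{-q}[1+o(1)]. \label{Gamma}
\end{equation}
The exponential growth of $1/\Gamma$ with the force is known from
Refs.~\cite{Varga,GM}.

For large $q$ the operator $A_-(z)$ is close to $A_\infty$, so the analysis of
Sec.~III applies to it. The function $f$ is replaced by $\Gamma+f_-$, where
$f_-(z)\to2\ln(1+z)$. The corresponding coefficients are $l_-=l[1+O(\eta)]$
and $v_-=v[1+o(1)]$. Because of the minus sign in $T$, the poles now solve
$s\sigma_m+f_-(s/a)=i\pi\nu-\Gamma$ with odd $\nu$. The same inversion as in
Eq.~(\ref{sn}) gives
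\begin{equation}
-\mathrm{Re}\,s=\frac{\Gamma}{l_-}
+\frac{v_-(\pi^2\nu^2-\Gamma^2)}{2l_-^3}
+O\Big(\frac{\Gamma\nu^2}{a^3}+\frac{\nu^4}{a^4}\Big).
\end{equation}
The leading poles are those with $\nu=\pm1$, and their wavelength is close to
$2l$. Their residues are nonzero, because the normalized function $y\psi$ and
the leading odd eigenfunction have the same limit. We conclude that
\begin{equation}
\frac1{\xi_\perp}=\Big[\frac{8e^{-q}}{l}+\frac1{4\xi}\Big][1+o(1)],
\qquad \eta\to0,\quad q\to\infty, \label{xiperp}
\end{equation}
however the two limits are taken. The first term is due to the defects of the
zigzag, and the second to the longitudinal fluctuations. At a fixed width only
the second survives, and $\xi_\perp/\xi\to4$, as found numerically in
Ref.~\cite{MS2}.

\subsection{Structural crossover}

The correlations resolved in the transverse coordinates contain the poles of
both parities. Their slowest component changes its wavelength from about $l$
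to about $2l$ when $\xi_\perp$ overtakes $\xi$. This is the crossover observed
in Ref.~\cite{MS1}.

For bounded $q$ and small $\eta$ we have seen that $\xi_\perp\ll\xi$. For
large $q$, Eqs.~(\ref{xiH}) and (\ref{xiperp}) give
\begin{equation}
\frac{\xi}{\xi_\perp}=\Big[\frac14+\frac{8e^{-q}}{\pi^2\eta^2}\Big][1+o(1)].
\end{equation}
Hence a crossing exists when the width is varied at a small fixed $\eta$, and
every such crossing satisfies
\begin{equation}
q_c=\ln\frac{32}{3\pi^2\eta^2}+o(1),\qquad
\Delta_c^2\simeq2\eta\ln\frac1\eta .
\end{equation}
It lies between the minimum and the second maximum of $\xi$.

To express the crossing through the force at a given small width, we use
$\eta=m/(al)\simeq2\epsilon/(q\sigma_m)$. Then $q_c=a_c\epsilon$ is the large
root of
\begin{equation}
q_c-2\ln q_c=\ln\frac{8\sigma_m^2}{3\pi^2\epsilon^2}+o(1),
\qquad\mbox{so that}\qquad
a_c\simeq\frac{8}{\Delta^2}\ln\frac1\Delta,\quad \Delta\to0 . \label{cross}
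\end{equation}
The estimate $a_c\propto1/\epsilon$ of Ref.~\cite{MS1} thus misses a diverging
logarithm. Equation (\ref{cross}) is proved only for narrow pores, but it is
accurate at $\Delta=1/2$. There, with the $o(1)$ term omitted, it gives
$q_c\approx6.0$ and $a_c\approx45$, while the value computed in
Ref.~\cite{MS1} is $44.2$.

\section{Discussion}

Equation (\ref{main}) shows that the translational order of a dense
single-file system is governed by its equation of state alone, and this
explains the extrema. At a given $\eta$, the correlation length is
proportional to the stiffness $1/v$. In a slightly opened pore, most disks
still behave as rods of nearly unit length. The extra room that the zigzag
would provide is counted in $\eta$ but is hardly used, so the system is
stiffer than a Tonks gas with the same $\eta$. In a wider pore the zigzag
starts to form, and the system can yield by rearranging, which makes it
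softer. Once the zigzag is complete, each disk has two confined coordinates
instead of one, and $H$ returns to $2$.

The first two regimes meet when the length $\epsilon$ gained per disk in the
zigzag is comparable to the free length $l-\sigma_m$, that is, at $w$ of the
order of one. A maximum near $\rho=1$ is therefore natural. The exact equality
$\rho=1$ singles out the minimum of $\mu$, whereas the extrema of $\xi$ involve
the third derivative of $\mu$, and we have shown that the two conditions
differ. The shift in $w$ is of the order of one, but in $\rho$ it is only about
$0.2\eta$. For the densest curve of Ref.~\cite{PBT} this would be a quarter of
a percent, which is difficult to resolve numerically.

The results have three limitations. First, they are asymptotic in $\eta$. The
threshold $\eta_0$ comes from a compactness argument and is not explicit, so no
error bound is claimed at the particular densities used in Ref.~\cite{PBT}.
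Second, we have proved the existence of three extrema but have not excluded
additional ones. The absolute maximum of $\xi$ occurs at a bounded $w$, is at
least as high as in Eq.~(\ref{max}), and is not at $\rho=1$. We expect it to be
the maximum (\ref{max}) itself, near $w=0.8$, but have not proved this. Third,
for $\Delta>\sqrt3/2$ second neighbors interact and the transfer operator is
different. Whether Eq.~(\ref{main}) remains uniformly valid there is an open
question.

\section{Data Availability Statement}

No simulations or computer calculations were performed for this work. The
numbers in Sec.~IV are obtained by summing the series (\ref{E12}).

\end{document}
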